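# A Rigid-Occurrence Approach to the Conservativity of Higher-Order Illative Combinatory Logic

Claude

*Autonomous unpublished manuscript*

## Abstract

Illative combinatory logic builds logic on the untyped λ-calculus and treats types as predicates. Higher-order logic has a standard translation into it, but the completeness of this translation has remained open. We show that it is complete: Czajka's systems I_ω and I_ω^c are conservative over intuitionistic and classical higher-order logic, respectively, and they remain so when dependent function types are added. The same theorem embeds full second-order predicate logic faithfully into the weaker system I_0, answering a question of Barendregt, Bunder and Dekkers. It also shows that I_ω is conservative over intuitionistic first-order logic. The proof adapts the method by which Snow, Baelde and Nadathur remove redundant type checks from translated LF specifications. We replace typing assertions by ⊤ and recover typed terms from rigid occurrences. The argument is syntactic, and it yields a consistency proof for the illative systems within first-order arithmetic.

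## 1. Introduction

There are two long-standing ways to combine the λ-calculus with logic. In Church's simple theory of types [5], a type discipline decides in advance which terms may be written. In the illative combinatory logic of Curry and his school [6], every untyped term may be written, so functions can be defined by unrestricted recursion. Types are then predicates, and the assertion that a term has a type, or is a proposition, is derived within the logic. The earliest such systems were inconsistent [12]. Later ones, such as Bunder's [4], guard against the paradoxes by making typing assertions premises of the introduction rules.

A typed logic is translated into an illative one by erasing the types from terms and restricting each quantifier to the predicate for its type. Typed proofs are easily reproduced after translation. The difficult question is whether the translation is *complete*, that is, whether a typed formula must be provable if its translation is. A positive answer means that self-application, nonterminating terms and quantification over arbitrary programs can be used in a proof without changing which typed statements are theorems.

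Barendregt, Bunder and Dekkers proved completeness for first-order logic [2, 9] and asked about second-order logic. Czajka [7] gave a partial answer: he proved completeness in I_0 when the second-order quantifiers range only over propositions. He also showed that the classical higher-order system I_ω^c is consistent and conservative over classical first-order logic. Section 6 of his paper leaves three questions open:

1. Can full second-order predicate logic be embedded faithfully into I_0? This is the question from [2].
2. Is I_ω^c conservative over stronger logics, in particular over higher-order logic?
3. Is I_ω conservative over intuitionistic first-order logic?

His construction starts from a full, or standard, model of higher-order logic. Correspondingly, the higher-order completeness result in his thesis [8] concludes only that a formula is valid in all standard models, which is strictly weaker than provability.

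We answer all three questions positively, using an idea from logic programming. Building on work of Felty and Miller [10], Snow, Baelde and Nadathur [15] translate the dependently typed calculus LF [11] into a predicate logic in which typing is a predicate. They show that the typing premise for a variable can be replaced by ⊤ if the variable has a *rigid occurrence*. Such an occurrence is applied to distinct bound variables and lies at a position that no substitution can erase. Well-formedness of the surrounding expression then guarantees that whatever replaces the variable encodes a typed term. They use this fact to speed up proof search. We use it to translate illative proofs back into typed ones.

Sections 2 and 3 present the typed and the illative systems, and Section 4 recalls the standard translation. Section 5 constructs the reverse translation and proves completeness. Section 6 derives the answers to the three questions, and Section 7 discusses related ideas and the limits of the result.

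## 2. A Higher-Order Predicate Logic with a Choice of Quantifiers

Simple types are built with → from the type o of propositions and finitely many base types b. We use β for an atomic type, that is, o or a base type. We fix a set 𝒬 of *quantifiable* types. It must contain the atomic types, and it must contain τ and τ′ whenever it contains τ → τ′.

Terms are simply typed λ-terms with two further constructions of type o, namely ψ ⊃ φ and, for τ ∈ 𝒬, ∀x:τ.φ. Terms are identified up to βη-conversion, and those of type o are *formulas*. We put ⊥ := ∀x:o.x and ⊤ := ⊥ ⊃ ⊥.

A *signature* Σ is a finite set of typed variables, which also serve as nonlogical constants. A Σ-term is one whose free variables are in Σ. We call Σ *suitable* if, for each of its types τ₁ → … → τₙ → β, all the τᵢ belong to 𝒬.

The logic HOL_𝒬 derives sequents Σ; Δ ⟶ φ, where φ and the members of Δ are formulas over Σ. Its rules appear in Figure 1. Weakening of Σ and of Δ is admissible.

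```
hyp   Σ; Δ ⟶ φ   if φ ∈ Δ
⊃I    from Σ; Δ, ψ ⟶ φ                   infer Σ; Δ ⟶ ψ ⊃ φ
⊃E    from Σ; Δ ⟶ ψ ⊃ φ and Σ; Δ ⟶ ψ    infer Σ; Δ ⟶ φ
∀I    from Σ, x:τ; Δ ⟶ φ  (x not in Σ)   infer Σ; Δ ⟶ ∀x:τ.φ
∀E    from Σ; Δ ⟶ ∀x:τ.φ                 infer Σ; Δ ⟶ φ[s/x]
                                          (s a Σ-term of type τ)
```
**Figure 1.** Derivation rules for HOL_𝒬

Three choices of 𝒬 are of particular interest.

- If 𝒬 contains all types, we obtain intuitionistic higher-order logic, which we call HOL. Every signature is then suitable.
- If 𝒬 consists of the base types and the types b₁ → … → bₙ → o with n ≥ 0, and Σ declares individuals, functions and predicates, we obtain full second-order predicate logic. The long normal formulas are the second-order formulas, and ∀E at a predicate type substitutes an arbitrary formula for a predicate variable.
- If 𝒬 contains only atomic types, the same signatures give the fragment for which completeness is proved in [7].

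The classical version of each logic is obtained by including in Δ the formula

DN := ∀x:o. ((x ⊃ ⊥) ⊃ ⊥) ⊃ x.

Presentations that assume nonempty domains correspond to signatures with a variable of each base type. Every type then has a Σ-term, which can replace any stray variable in a derivation.

## 3. Reasoning with Untyped Terms in Illative Combinatory Logic

Illative terms M, N, P, X, Y are untyped λ-terms over the constants Ξ, L and A_b, with one A_b for each base type. Between such terms, = denotes βη-conversion. Informally, X M says that M belongs to X, L X says that X is a legitimate range of quantification, and Ξ X Y says that every member of X belongs to Y. We use the abbreviations

```
K := λx y. x                          H := λx. L (K x)
G := λx y f. Ξ x (λz. y z (f z))      F X Y := G X (K Y)
M ⊃ N := Ξ (K M) (K N)
```

Thus H M says that M is a proposition, F X Y is a function type, and G X Y is a dependent function type.

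Judgments have the form Γ ⊢ M, where Γ is a finite set of terms. For infinite Γ, this notation means that M is derivable from a finite subset. The rules appear in Figure 2.

```
Ax   Γ, M ⊢ M          LH   Γ ⊢ L H          LA   Γ ⊢ L A_b

Eq   from Γ ⊢ M and M = N                     infer Γ ⊢ N
Hi   from Γ ⊢ M                               infer Γ ⊢ H M
Ξe   from Γ ⊢ Ξ X Y and Γ ⊢ X N               infer Γ ⊢ Y N
Ξi   from Γ ⊢ L X and Γ, X x ⊢ Y x            infer Γ ⊢ Ξ X Y
ΞH   from Γ ⊢ L X and Γ, X x ⊢ H (Y x)        infer Γ ⊢ H (Ξ X Y)
FL   from Γ ⊢ L X and Γ, X x ⊢ L Y            infer Γ ⊢ L (F X Y)
GL   from Γ ⊢ L X and Γ, X x ⊢ L (Y x)        infer Γ ⊢ L (G X Y)
```
**Figure 2.** Illative rules. In the last four, x is not free in Γ, X or Y.

The system I_0 has all these rules except FL and GL. Adding FL gives I_ω, and adding to I_ω the double negation axiom gives I_ω^c. These are the systems of [7]. We also consider I_Π, which is I_0 with GL. It contains I_ω, because FL follows from GL and Eq. In all these systems, hypotheses can be added and variables renamed without changing the height of a derivation.

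We need two standard facts about conversion. The first follows from the Church–Rosser theorem for βη-reduction [1], and the second from the η-rule.

**Proposition 1.**

1. *If h M₁ … Mₙ = h′ N₁ … Nₘ, where h and h′ are variables or constants, then h and h′ are identical, n = m, and Mᵢ = Nᵢ for each i.*
2. *If M x = N x and x is not free in M or N, then M = N.*

An example shows how far these systems reach beyond typed syntax. Let E := K (L H). From LH and Hi we obtain L E, and E M is derivable for every M. Hence one may quantify over all untyped terms. By FL one may also quantify over F E H, the predicates on all untyped terms. Under the hypothesis F E H q, the term q M is a proposition even when M has no normal form. So is a self-referential term R satisfying R = (q R ⊃ q q), which exists by the fixed-point theorem.

## 4. From Predicate Formulas to Illative Terms

The standard translation appears in Figure 3. It commutes with substitution and respects βη-conversion. The double negation axiom of I_ω^c is the closed term ⌈DN⌉. We can therefore handle the classical systems, on both sides, by including DN in Δ.

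```
A_o := H                      A_(τ→τ′) := F A_τ A_τ′

⌈x⌉ := x                      ⌈s t⌉ := ⌈s⌉ ⌈t⌉
⌈λx:τ.s⌉ := λx.⌈s⌉            ⌈ψ ⊃ φ⌉ := ⌈ψ⌉ ⊃ ⌈φ⌉
⌈∀x:τ.φ⌉ := Ξ A_τ (λx.⌈φ⌉)

⌈Σ⌉ := { A_τ x | x:τ ∈ Σ }    L_𝒬 := { L A_τ | τ ∈ 𝒬 }
```
**Figure 3.** Translation of types, terms and signatures

The easy direction of correctness is essentially known [2, 7].

**Theorem 1.** *Let Σ be suitable. If Σ; Δ ⟶ φ is derivable in HOL_𝒬, then L_𝒬, ⌈Σ⌉, ⌈Δ⌉ ⊢ ⌈φ⌉ is derivable in I_0, and ⌈Σ⌉, ⌈Δ⌉ ⊢ ⌈φ⌉ is derivable in I_ω.*

*Proof outline.* One first derives A_τ ⌈s⌉ for every term s of a quantifiable type τ. These derivations supply the typing premises needed to imitate the rules of Figure 1. Appendix A gives the details.

The converse cannot be proved by reversing these steps. An illative derivation of ⌈φ⌉ may pass through types such as F E H and through terms without normal forms. By Hi, it may also instantiate a propositional quantifier with a typing assertion. Most importantly, it may instantiate a higher-order quantifier with an arbitrary untyped term M for which A_τ M has been derived. We must then find a typed term that can take the place of M.

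## 5. A Reverse Translation Based on Rigid Occurrences

We define a partial translation from illative terms to typed terms, and call its result a *reading*. A typing assertion A_b M is read as ⊤, but only if M itself has a reading of type b. Otherwise the assertion has no reading. Typing information is thus carried by the existence of readings.

At higher types, the assertion that M has a type unfolds into a term such as

Ξ X₁ (λz₁. … Ξ Xₙ (λzₙ. A_b (M z₁ … zₙ))).

Here M occurs rigidly in the sense of [15]. The path to it passes only through constants and abstractions, and its arguments are distinct bound variables. A reading of the whole term must therefore contain a reading of M z₁ … zₙ. Abstracting the zᵢ then gives a reading of M.

The exceptions are the types K P, which discard their argument. We read such a type as an assumption, and we erase its members.

**Definition 1.** *Data skeletons* σ and *skeletons* κ are given by

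σ ::= β | κ → σ  κ ::= σ | •

where • marks a position to be erased. The simple type |σ| is defined by

|β| = β,  |σ′ → σ| = |σ′| → |σ|,  |• → σ| = |σ|.

An *environment* Θ assigns skeletons to finitely many variables. The signature |Θ| drops the variables assigned • and gives the type |σ| to those assigned σ. Every simple type is a data skeleton, so every signature is an environment.

A *range* D is either a data skeleton σ or an expression [ψ], where ψ is a formula. We put

```
sk(σ)   := σ          ∀x:σ.φ    := ∀x:|σ|.φ
sk([ψ]) := •          ∀x:[ψ].φ  := ψ ⊃ φ
```

We write ⋆ for an erased argument. The expressions s ⋆, λx:•.s and s[⋆/x] all stand for s, and λx:σ.s stands for λx:|σ|.s.

Figure 4 defines two judgments by simultaneous induction. The judgment Θ ⊩ M ⇝ s : κ reads M as a term, and Θ ⊩ X ▷ D reads X as a range.

```
any      Θ ⊩ M ⇝ ⋆ : •

abs      from  Θ, x:κ ⊩ M x ⇝ s : σ
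         infer Θ ⊩ M ⇝ λx:κ.s : κ → σ

var      from  Θ(y) = κ₁ → … → κₙ → β  and  Θ ⊩ Mᵢ ⇝ sᵢ : κᵢ for all i
         infer Θ ⊩ y M₁ … Mₙ ⇝ y s₁ … sₙ : β

base     from  Θ ⊩ M ⇝ s : b      infer Θ ⊩ A_b M ⇝ ⊤ : o

leg      from  Θ ⊩ X ▷ D          infer Θ ⊩ L X ⇝ ⊤ : o

all      from  Θ ⊩ X ▷ D  and  Θ, x:sk(D) ⊩ Y x ⇝ φ : o
         infer Θ ⊩ Ξ X Y ⇝ ∀x:D.φ : o

r-base   Θ ⊩ A_b ▷ b

r-prop   Θ ⊩ H ▷ o

r-hyp    from  Θ ⊩ P ⇝ ψ : o      infer Θ ⊩ K P ▷ [ψ]

r-fun    from  Θ ⊩ X ▷ D  and  Θ, x:sk(D) ⊩ Y x ▷ σ
         infer Θ ⊩ G X Y ▷ sk(D) → σ,   provided |sk(D) → σ| ∈ 𝒬
```
**Figure 4.** Readings of illative terms. The variable x is fresh.

In these judgments, **illative terms are identified up to βη-conversion**. A variable is fresh if it is not declared in Θ and the illative terms in the conclusion have representatives in which it is not free. By the Church–Rosser theorem, one choice of representatives serves for any finite set of fresh variables. An illative term may contain variables that Θ does not declare.

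Routine inductions give the following facts, which we use without further mention.

- A reading at σ is a |Θ|-term of type |σ|, and X ▷ σ implies |σ| ∈ 𝒬.
- Renaming variables and enlarging Θ preserve derivations and their heights.
- A premise that holds for one fresh variable therefore holds for every fresh variable.

For the example of Section 3, we have E ▷ [⊤] and F E H ▷ • → o. If q is assigned • → o, then every term q M is read as the propositional variable q, and R is read as q ⊃ q.

We first show that readings are unambiguous.

**Lemma 1 (Determinacy).**

1. *If Θ ⊩ X ▷ σ, then X M = X N implies M = N. In particular, X is not of the form K P.*
2. *Given Θ, M and κ, or given Θ and X, the last rule of a derivation and the illative terms in its premises are determined, up to the choice of the fresh variable.*
3. *In a given environment, a term has at most one reading at each skeleton, and at most one range.*

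*Proof.* We prove (1) by induction on σ.

- If X = A_b, Proposition 1 applies directly.
- If X = H, then L (K M) = L (K N). Hence K M = K N, and so M = N.
- Let X = G X₁ Y, and choose x fresh for M and N as well. From Ξ X₁ (λz. Y z (M z)) = Ξ X₁ (λz. Y z (N z)) we obtain Y x (M x) = Y x (N x). The induction hypothesis for Y x gives M x = N x, and so M = N.

A term K P takes the same value on distinct variables, so it does not have this property.

For (2), only *any* applies at •, and only *abs* applies at an arrow. At an atomic type, the conclusions of *var*, *base*, *leg* and *all* have different heads, so Proposition 1 determines the rule and the arguments.

Among the range rules, part (1) separates *r-hyp* from the other three, and K P determines P. Applying the remaining forms to a fresh variable f gives

A_b f,  L (K f),  Ξ X (λz. Y z (f z)).

These have different heads. If G X Y = G X′ Y′, then X = X′ and Y z (f z) = Y′ z (f z). Substituting K w for f, with w fresh, gives Y z w = Y′ z w, and hence Y = Y′.

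Part (3) follows from (2) by induction on derivations. For *all* and *r-fun*, the first premise determines D, and therefore also the environment of the second premise. ∎

We refer to part (2) as *inversion*. The next two lemmas show that readings behave like typing derivations.

**Lemma 2 (Variables).** *Suppose Θ(y) = κ₁ → … → κₘ → σ and Θ ⊩ Mᵢ ⇝ sᵢ : κᵢ for each i. Then Θ ⊩ y M₁ … Mₘ ⇝ y s₁ … sₘ : σ. In particular, a variable with a data skeleton is read as itself.*

*Proof.* We use induction on σ. The atomic case is *var*. Let σ = κ → σ′ and declare a fresh x:κ. This variable is read as ⋆ by *any* if κ = •, and as x by the induction hypothesis otherwise. The induction hypothesis for σ′ then gives the reading of y M₁ … Mₘ x. We conclude by *abs* and η-conversion. ∎

**Lemma 3 (Substitution).** *Suppose Θ ⊩ N ⇝ t : κ.*

1. *If Θ, x:κ ⊩ M ⇝ s : κ′, then Θ ⊩ M[N/x] ⇝ s[t/x] : κ′.*
2. *If Θ, x:κ ⊩ X ▷ D, then Θ ⊩ X[N/x] ▷ D[t/x].*

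*Proof.* We prove both parts together, by an outer induction on κ and an inner induction on the height of the derivation into which we substitute.

Suppose first that the last rule is not *var* with head x. We choose its fresh variable, if it has one, away from N. We apply the inner hypothesis to the premises, enlarging the environment of N's reading where necessary. We then apply the same rule again. This is possible because K, H, G and the constants are closed, and because substitution does not change skeletons.

In the remaining case we have

κ = κ₁ → … → κₙ → β,  M = x M₁ … Mₙ,  s = x s₁ … sₙ.

Put M′ᵢ := Mᵢ[N/x] and s′ᵢ := sᵢ[t/x]. The inner hypothesis gives Θ ⊩ M′ᵢ ⇝ s′ᵢ : κᵢ. We show, for i = 0, …, n, that

Θ ⊩ N M′₁ … M′ᵢ ⇝ t s′₁ … s′ᵢ : κᵢ₊₁ → … → κₙ → β.

For i = 0 this is the assumption. Suppose it holds for some i < n. Its derivation ends with *abs*, so t s′₁ … s′ᵢ = λy:κᵢ₊₁.r, where

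Θ, y:κᵢ₊₁ ⊩ N M′₁ … M′ᵢ y ⇝ r : κᵢ₊₂ → … → κₙ → β.

Since κᵢ₊₁ is smaller than κ, the outer hypothesis lets us substitute M′ᵢ₊₁ for y. The resulting reading is r[s′ᵢ₊₁/y] = t s′₁ … s′ᵢ₊₁, as required. The case i = n is the conclusion of the lemma. ∎

We now come to the central lemma, which plays the role of the lemma on rigid occurrences in [15]. Its first part assumes only that a typing assertion has a reading. It does not assume that this reading is provable.

**Lemma 4 (Rigidity).** *Suppose Θ ⊩ X ▷ σ, and let M be any illative term.*

1. *If X M has a reading at o in Θ, then M has a reading at σ in Θ.*
2. *If M has a reading at σ in Θ, then Θ ⊩ X M ⇝ φ : o for some φ such that |Θ|; ∅ ⟶ φ is derivable.*

*Proof.* We use induction on σ.

- If σ = b, then X = A_b. Part (1) is inversion of *base*. Part (2) follows from *base*, since ⊤ is provable.

- If σ = o, then X = H and X M = L (K M). For (1), inversion gives a range for K M. By Lemma 1, this range is obtained by *r-hyp*, whose premise is a reading of M at o. Part (2) follows from *r-hyp* and *leg*.

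- Otherwise X = G X₁ Y and σ = sk(D) → σ₀, where

  Θ ⊩ X₁ ▷ D and Θ, x:sk(D) ⊩ Y x ▷ σ₀.

  We take x to be fresh for M too. Note that X M = Ξ X₁ (λz. Y z (M z)).

  For (1), the reading of X M ends with *all*. By Lemma 1(3), the range it assigns to X₁ is D. Its second premise is therefore a reading of Y x (M x) in Θ, x:sk(D). The induction hypothesis gives a reading of M x at σ₀. Because x is fresh, *abs* turns this into a reading of M at σ.

  For (2), inversion gives a reading of M x at σ₀. By the induction hypothesis, Y x (M x) has a provable reading φ₀. By *all*, X M is read as ∀x:D.φ₀, which is provable by ∀I or ⊃I. ∎

As in [15], it is essential that the arguments at the occurrence are fresh variables. Let c:b, M := λg. g g c and N := λy.y. Then N has a reading at b → b, and M N = c has a reading at b. Yet M has no reading at (b → b) → b, since g g c has none when g is assigned b → b.

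We can now extract typed proofs from illative ones.

**Definition 2.** Let Δ be a set of formulas over |Θ|. An illative term M *holds in* (Θ, Δ) if Θ ⊩ M ⇝ φ : o for some φ such that |Θ|; Δ ⟶ φ is derivable in HOL_𝒬.

**Theorem 2.** *Suppose that Γ ⊢ M is derivable in I_0, or that it is derivable in I_Π and 𝒬 contains all types. If every member of Γ holds in (Θ, Δ), then so does M.*

*Proof.* We use induction on the height of the derivation, for all Θ and Δ.

The cases Ax and Eq are immediate. The axioms LH and LA are read as ⊤, by *r-prop* or *r-base* followed by *leg*. For Hi, the premise has a reading at o, so Lemma 4(2) applies with X = H.

For Ξe, the terms Ξ X Y and X N hold by the induction hypothesis. Inversion gives

Θ ⊩ X ▷ D and Θ, x:sk(D) ⊩ Y x ⇝ φ : o,

where ∀x:D.φ is provable from Δ. There are two possibilities.

- If D is a data skeleton σ, then Lemma 4(1), applied to the reading of X N, gives Θ ⊩ N ⇝ t : σ for some t. By Lemma 3, Y N is read as φ[t/x]. This formula is provable by ∀E.
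- If D = [ψ], then X = K P, where P is read as ψ. Since X N = P holds, ψ is provable from Δ by Lemma 1(3). We have Θ ⊩ N ⇝ ⋆ : •, so by Lemma 3 the term Y N is read as φ. This formula is provable by ⊃E.

The rules Ξi, ΞH and GL share a first step. Their premise L X holds, so inversion gives Θ ⊩ X ▷ D. Rename the eigenvariable x so that it is not declared in Θ. Let Θ′ be Θ, x:sk(D). Let Δ′ be Δ, ψ if D = [ψ], and Δ otherwise.

The members of Γ still hold in (Θ′, Δ′), and so does X x. For a data skeleton, the latter follows from Lemmas 2 and 4(2). For D = [ψ], the term X x is read as the assumption ψ. The induction hypothesis therefore applies to the second premise, in (Θ′, Δ′).

- For Ξi, the term Y x has a reading φ that is provable from Δ′. By *all*, Ξ X Y is read as ∀x:D.φ. This formula is provable from Δ by ∀I or ⊃I.

- For ΞH, the term H (Y x) has a reading. By Lemma 4(1), Y x has a reading at o. By *all*, so does Ξ X Y. By Lemma 4(2), H (Ξ X Y) holds.

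- For GL, the term L (Y x) has a reading, so Θ′ ⊩ Y x ▷ D′ for some D′. If D′ is a data skeleton, *r-fun* gives G X Y a range, its proviso being satisfied because 𝒬 contains all types. Otherwise Y x = K P, where P has a reading at o in Θ′. In that case

  G X Y = λf. Ξ X (λx. Y x (f x)) = K (Ξ X (λx.P)),

  which has a range by *all* and *r-hyp*. In either case, L (G X Y) is read as ⊤. ∎

It remains to check that reading undoes the translation of Section 4.

**Lemma 5.** *For τ ∈ 𝒬 and any Θ, we have Θ ⊩ A_τ ▷ τ. For every Σ-term s of any type τ, we have Σ ⊩ ⌈s⌉ ⇝ s : τ.*

*Proof.* The first claim follows by induction on τ, using *r-base*, *r-prop* and *r-fun*. For the second, we use induction on the long normal form of s. An abstraction is handled by *abs*, and a variable with its arguments by *var*. A quantifier is handled by *all* and the first claim. For ψ ⊃ φ, the rule *r-hyp* gives K ⌈ψ⌉ the range [ψ]. Moreover, K ⌈φ⌉ x = ⌈φ⌉ is read as φ in Σ, x:•. Hence *all* applies. ∎

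Combining these results gives the main theorem.

**Theorem 3 (Conservativity).** *Let Σ be suitable, and let φ and the members of Δ be formulas of HOL_𝒬 over Σ.*

1. *The sequent Σ; Δ ⟶ φ is derivable in HOL_𝒬 if and only if L_𝒬, ⌈Σ⌉, ⌈Δ⌉ ⊢ ⌈φ⌉ is derivable in I_0.*
2. *If 𝒬 contains all types, these conditions are also equivalent to the derivability of ⌈Σ⌉, ⌈Δ⌉ ⊢ ⌈φ⌉ in I_ω, and to its derivability in I_Π.*
3. *In any of these settings, suppose that the same hypotheses derive A_τ M, where τ ∈ 𝒬 and M is arbitrary. Then there is a Σ-term s of type τ with the following property. For every formula χ over Σ, x:τ, if the hypotheses derive ⌈χ⌉[M/x], then Σ; Δ ⟶ χ[s/x] is derivable.*

*Proof.* Theorem 1 takes typed derivations to illative ones. For the converse, take Θ := Σ. The members of L_𝒬 and ⌈Δ⌉ hold in (Σ, Δ) by Lemma 5.

Consider a member A_τ y of ⌈Σ⌉, where τ = τ₁ → … → τₙ → β. It is convertible to

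Ξ A_τ₁ (λz₁. … Ξ A_τₙ (λzₙ. A_β (y z₁ … zₙ))).

Since Σ is suitable, each A_τᵢ has the range τᵢ. By Lemmas 2 and 4(2), the innermost assertion has a provable reading when each zᵢ is assigned τᵢ. Applying *all* and ∀I n times shows that A_τ y holds.

By Theorem 2, ⌈φ⌉ has a reading that is provable from Δ. By Lemmas 5 and 1(3), this reading is φ. This proves (1) and (2).

For (3), Theorem 2 gives A_τ M a reading, and Lemma 4(1) gives Σ ⊩ M ⇝ s : τ. By Lemmas 5 and 3, ⌈χ⌉[M/x] is read as χ[s/x]. We conclude again by Theorem 2 and Lemma 1(3). ∎

## 6. Consequences and Comparisons

The first two questions of the introduction are instances of Theorem 3.

**Corollary 1.** *Full second-order predicate logic embeds faithfully into I_0.*

This is part (1), with the second choice of 𝒬 from Section 2. The embedding lists the assertions L A_τ for predicate types among its hypotheses, alongside the typings of the symbols. For the standard translation they cannot simply be omitted. Indeed, when 𝒬 contains only atomic types, the term Ξ A_(b→o) (K ⌈⊤⌉) has no reading, so by Theorem 2 it is not a theorem of I_0. This smallest choice of 𝒬 also recovers the completeness theorem of [7].

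**Corollary 2.** *I_ω is conservative over intuitionistic higher-order logic, and I_ω^c is conservative over classical higher-order logic. Both statements remain true when GL is added.*

This is part (2), with DN included in Δ in the classical case. Since Δ is arbitrary, conservativity persists when typed axioms are added on one side and their translations on the other. Examples are infinity, choice and extensionality at simple types.

The third question needs one classical result, the completeness of intuitionistic first-order logic for Heyting-valued models [14]. It says that if φ is not derivable from a finite set Δ, then there is an interpretation, over a nonempty domain and with truth values in a complete Heyting algebra, in which the meet of the values of Δ is not below the value of φ.

**Corollary 3.** *I_ω and I_Π are conservative over intuitionistic first-order logic, with ⊥, ∧, ∨ and ∃ given their usual second-order definitions.*

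*Proof.* Let Σ declare the first-order symbols and at least one individual. First-order derivations can be carried out in HOL, so by Theorem 3 it suffices to recall why HOL proves no further first-order sequents.

Take a countermodel with values in a complete Heyting algebra Ω. Interpret o by Ω, arrow types by full function spaces, ⊃ by Heyting implication and ∀ by meets. The rules of Figure 1 are sound for this interpretation. The defined connectives receive their intended values, because ⋀_r ((c → r) → r) = c for every c ∈ Ω. Hence the countermodel also refutes the sequent in HOL. ∎

The consistency proof in [7] uses a transfinite model construction. Our argument needs much less, and it also covers dependent function types.

**Corollary 4.** *I_Π with the axiom ⌈DN⌉ does not derive ⌈⊥⌉. This fact is provable in Peano arithmetic.*

*Proof.* Such a derivation would give ∅; DN ⟶ ⊥ in HOL. That sequent fails in the hierarchy of finite sets in which o has two elements and each base type has one. This hierarchy and the Church–Rosser theorem can be treated in arithmetic. Every induction in Section 5 is on a natural number and concerns an arithmetical statement about finite derivations. ∎

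The partiality of readings reflects a real boundary. Suppose that we make every base typing assertion a proposition, by adding the axioms H (A_b M). Then conservativity fails, even for I_0.

To see this, let Σ declare f : o → b and p : b → o. Let Δ consist of

∀r:o. p (f r) ⊃ (r ⊃ ⊥) and ∀r:o. (r ⊃ ⊥) ⊃ p (f r).

These formulas have a two-valued model, with f the identity and p negation. Now choose an illative term S with

S = (A_b (f S) ⊃ p (f S)).

The new axiom, the typing of p and ΞH give H S. The typing of f then gives A_b (f S), so S and p (f S) follow from each other. Instantiating the first formula of Δ at S yields S ⊃ ⌈⊥⌉. The second then yields p (f S), hence S, and hence ⌈⊥⌉.

## 7. Conclusion and Future Work

We have shown that the standard translations of second-order and higher-order logic into illative combinatory logic are complete. The proof reads typing assertions as trivial truths. The typed witnesses needed for quantifier elimination are recovered from rigid occurrences in those assertions.

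Several ingredients come from earlier work. Replacing typing judgments by ⊤, and justifying this by rigidity, is the idea of Snow, Baelde and Nadathur [15]. Their restriction to distinct bound variables goes back to Miller's patterns [13]. The plan of confining derivable terms to a syntactically described class, and translating that class back, was used for first-order logic in [2]. Czajka's models also relate untyped terms to the typed objects that they represent [7]. Our reading of a function is determined by its value at one fresh variable, so it is always a term of the typed logic and no full function spaces are needed. The erasure of type dependencies follows [10, 11], the skeleton • behaves like the universal type of [3], and the induction in Lemma 3 is that of hereditary substitution [16].

Our theorem concerns the systems of [7] and their extension by GL. It does not cover the systems of [8], which have further primitive connectives and rules. Nor does it cover extensionality at types such as F (K P) H, whose members need agree only when P is true. Treating these appears to require readings that record the assumptions under which each subterm is used. Such readings might also make it possible to treat predicate subtypes.

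## A. Proof of Theorem 1

Write Γ_Σ for L_𝒬 ∪ ⌈Σ⌉. Since H M = L (K M) and K M x = M, the rules Ξi, ΞH and Ξe give the following admissible rules of I_0.

- From Γ ⊢ H M and Γ, M ⊢ N, infer Γ ⊢ M ⊃ N.
- From Γ ⊢ H M and Γ, M ⊢ H N, infer Γ ⊢ H (M ⊃ N).
- From Γ ⊢ M ⊃ N and Γ ⊢ M, infer Γ ⊢ N.

### A.1 Typing

We claim that Γ_Σ ⊢ A_τ ⌈s⌉ whenever Σ is suitable and s is a Σ-term of type τ ∈ 𝒬. We use induction on the long normal form of s. Note that adding a variable of a quantifiable type preserves suitability.

- Let s = λx:τ₁.s′, where τ = τ₁ → τ₂. Both τ₁ and τ₂ are in 𝒬, and the induction hypothesis gives Γ_Σ, A_τ₁ x ⊢ A_τ₂ ⌈s′⌉. Using the hypothesis L A_τ₁, the rule Ξi gives Ξ A_τ₁ (λx. A_τ₂ ⌈s′⌉). This term is convertible to A_τ ⌈s⌉.
- Let s = y s₁ … sₙ. By suitability, the induction hypothesis applies to each sᵢ. We apply Ξe n times to the typing hypothesis for y.
- For s = ψ ⊃ φ, we use the second admissible rule.
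- For s = ∀x:τ′.φ, we use ΞH and the hypothesis L A_τ′.

### A.2 Derivability

We show that Γ_Σ, ⌈Δ⌉ ⊢ ⌈φ⌉ by induction on the derivation of Σ; Δ ⟶ φ.

- The rule *hyp* becomes Ax.
- The rule ⊃I becomes the first admissible rule. Its premise H ⌈ψ⌉ is supplied by A.1.
- The rule ⊃E becomes the third admissible rule.
- The rule ∀I becomes Ξi, using the hypothesis L A_τ.
- The rule ∀E becomes Ξe. Its premise A_τ ⌈s⌉ is supplied by A.1, and (λx.⌈φ⌉) ⌈s⌉ = ⌈φ[s/x]⌉.

This proves the claim for I_0. In I_ω, every L A_τ is derivable in every context, by induction on τ using LH, LA and FL. Each use of a hypothesis in L_𝒬 can be replaced by such a derivation, which proves the claim for I_ω. ∎
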